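\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bd}{{\partial\Omega}}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{From Hersch--Payne--Schiffer to P\'olya, via Robin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a simply-connected planar Lipschitz domain of area $A$ and perimeter $L$, the Robin eigenvalues with parameter $\alpha/L$ are shown to satisfy $\lambda_{k+1}A<4\pi k+2\alpha$ when $\alpha>-2\pi k$, and $\lambda_{k+1}A\le 2\pi k+\alpha$ otherwise. The second bound is optimal for each $k$ and $\alpha$. The first is optimal up to a factor $1+O(k^{-1/3})$, uniformly for $\alpha\le0$. The Hersch--Payne--Schiffer inequality for Steklov eigenvalues and P\'olya's inequality for Neumann eigenvalues, the latter proved recently by Tang and Wang, appear as the two intercepts of one straight line.
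\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with area $A$, perimeter $L$ and outward unit normal $\nu$. For a real parameter $a$, the Robin problem
\begin{equation}\label{robin}
-\Delta u=\lambda u \quad\text{in $\Omega$,}\qquad \frac{\partial u}{\partial\nu}+au=0\quad\text{on $\bd$,}
\end{equation}
has eigenvalues $\lambda_1(\Omega;a)<\lambda_2(\Omega;a)\le\dots\to\infty$. The Neumann eigenvalues $0=\mu_0<\mu_1\le\dots$ are found at $a=0$. The Steklov eigenvalues $0=\sigma_0<\sigma_1\le\dots$ are the values of $-a$ at which a Robin eigenvalue vanishes.

Freitas and Laugesen \cite{FL20} proposed studying the scale invariant quantities $\lambda_j(\Omega;\alpha/L)A$. They found the supremum for $j=1$, and proved that for $j=2$ and $|\alpha|\le2\pi$ the disk is the maximizer among simply-connected domains. Szeg\H{o}'s bound \cite{S54} on $\mu_1A$ and Weinstock's bound \cite{We54} on $\sigma_1L$ thereby became two cases of one theorem. For $j=3$ a pair of disks plays the same role, by work of Girouard and Laugesen \cite{GL21} and Kim and Laugesen \cite{KL25}. These proofs obtain orthogonality of trial functions from a few M\"obius and folding parameters, and so they reach only the lowest eigenvalues.

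At the two endpoints, bounds are known for every index. Hersch, Payne and Schiffer \cite{HPS75} showed that simply-connected domains satisfy
\begin{equation}\label{hps}
\sigma_kL\le2\pi k,
\end{equation}
and Girouard and Polterovich \cite{GP10} showed the constant cannot be lowered. P\'olya conjectured that
\begin{equation}\label{polya}
\mu_kA\le4\pi k
\end{equation}
and proved it for regular tiling domains \cite{Po61}. Kr\"oger \cite{K92} obtained $8\pi k$ on general domains, and the disk was settled by Filonov, Levitin, Polterovich and Sher \cite{FLPS23}. This year Tang and Wang proved P\'olya's conjecture, with strict inequality, for simply-connected domains, first for the Dirichlet problem \cite{TW26a} and then for the Neumann problem \cite{TW26b}.

This paper joins \eqref{hps} to \eqref{polya}. In the $(\alpha,\lambda A)$-plane, the two inequalities restrict where the curve $\alpha\mapsto\lambda_{k+1}(\Omega;\alpha/L)A$ can meet the axes. Theorem~\ref{main} says that in the upper halfplane the whole curve stays below the line through $(-2\pi k,0)$ and $(0,4\pi k)$, and that in the lower halfplane it stays below the line of slope $1$ through the first of those points. This does not follow from the endpoint cases by interpolation, because eigenvalue curves are not convex in general. Theorem~\ref{sharp} then identifies the supremum of $\lambda_{k+1}(\Omega;\alpha/L)A$ for all $\alpha\le0$: exactly when $\alpha\le-2\pi k$, and to leading order in $k$ on the remaining interval.

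The proof uses a unitary transport around $\bd$ whose determinant records the area. That idea belongs to Tang and Wang \cite{TW26a,TW26b}, and was developed further by Baur \cite{B26}. No novelty is claimed for it, or for the case $\alpha=0$. We add a rank-one term to the transport, so that the determinant records $\int_\bd a\,ds$ as well, and we show by a spectral flow argument that the resulting phase counts trial functions. The argument is self-contained and needs no monotonicity of eigenphases, so the Robin coefficient may vary along the boundary and change sign.

We do not treat multiply connected domains, and we do not know the best bound when $\alpha>0$. Those questions are discussed in Section~\ref{open}.

\section{\bf Notation and main results}

Following \cite{FL20}, call $\Omega$ a \emph{Jordan--Lipschitz domain} if it is a bounded Lipschitz domain enclosed by a Jordan curve. For real-valued $a\in L^\infty(\bd)$ and $\lambda\in\R$, put
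\[
Q_\lambda[u]=\int_\Omega\big(|\nabla u|^2-\lambda|u|^2\big)\,dx+\int_\bd a|u|^2\,ds,\qquad u\in H^1(\Omega;\mathbb C).
\]
Let $N(\lambda)$ be the number of eigenvalues of \eqref{robin} strictly below $\lambda$. Equivalently, $N(\lambda)$ is the largest dimension of a subspace on which $Q_\lambda$ is negative definite.

\subsection*{The counting function}
The basic estimate involves only the area and the integral of the Robin coefficient.

\begin{thmx}[Weyl term with Robin correction]\label{count}
If $\Omega$ is a Jordan--Lipschitz domain and $a\in L^\infty(\bd)$ is real, then
\begin{align}
N(\lambda)&>\frac{\lambda A}{4\pi}-\frac1{2\pi}\int_\bd a\,ds\qquad\text{when $\lambda>0$,}\label{pos}\\
N(\lambda)&\ge\frac{\lambda A}{2\pi}-\frac1{2\pi}\int_\bd a\,ds\qquad\text{when $\lambda\le0$.}\label{neg}
\end{align}
\end{thmx}

\subsection*{The eigenvalues}
Taking $a=\alpha/L$ gives the bound described in the Introduction.

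\begin{thmx}[perimeter scaling $\Longrightarrow$ linear bound on every eigenvalue]\label{main}
Let $\Omega$ be a Jordan--Lipschitz domain and $k\ge0$. Then
\begin{align*}
\lambda_{k+1}(\Omega;\alpha/L)A&<4\pi k+2\alpha\qquad\text{when $\alpha>-2\pi k$,}\\
\lambda_{k+1}(\Omega;\alpha/L)A&\le2\pi k+\alpha\qquad\ \,\text{when $\alpha\le-2\pi k$.}
\end{align*}
\end{thmx}

For $k=1$, the line $4\pi+2\alpha$ is tangent at $\alpha=-2\pi$ to the extremal curve of Freitas and Laugesen, which is the curve of the disk. The intercepts of the line for general $k$ recover the known endpoint results.

\begin{corx}[Hersch--Payne--Schiffer \cite{HPS75}, Tang--Wang \cite{TW26b}]\label{ends}
On a Jordan--Lipschitz domain, $\sigma_kL\le2\pi k$ and $\mu_kA<4\pi k$ for all $k\ge1$.
\end{corx}

One can also pass from Neumann to Steklov by loading the rim of a free membrane. Given a bounded density $\rho\ge0$ on $\bd$, let $0=\tau_0<\tau_1\le\dots$ be the eigenvalues of $-\Delta u=\tau u$ with boundary condition $\partial u/\partial\nu=\tau\rho u$.

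\begin{corx}[boundary mass counts twice]\label{loaded}
On a Jordan--Lipschitz domain,
\[
\tau_k\Big(A+2\int_\bd\rho\,ds\Big)<4\pi k,\qquad k\ge1.
\]
\end{corx}

\subsection*{Sharpness}
Write
\[
M_k(\alpha)=\sup_\Omega\lambda_{k+1}(\Omega;\alpha/L)A,
\]
where the supremum is over Jordan--Lipschitz domains.

\begin{thmx}[the supremum for $\alpha\le0$]\label{sharp}
If $k\geq0$ and $\alpha\le-2\pi k$ then $M_k(\alpha)=2\pi k+\alpha$. If $k\ge1$ and $-2\pi k<\alpha\le0$ then
\[
1-Ck^{-1/3}\le\frac{M_k(\alpha)}{4\pi k+2\alpha}\le1,
\]
where $C$ is an absolute constant.
\end{thmx}

The nearly extremal domains change with $\alpha$. Just above $-2\pi k$ we use $k$ equal disks. For larger $\alpha$ we use a square together with tiny disks whose boundaries are finely corrugated. Each such disk absorbs about $2\pi$ of $|\alpha|$ and contributes a single low eigenvalue. Below $-2\pi k$, a long thin rectangle replaces the square.

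\section{\bf Open problems and conjectures}\label{open}

For $k=0$ and $\alpha>0$, Theorem~\ref{main} gives $\lambda_1A<2\alpha$, whereas the supremum is $\alpha$ by \cite[Theorem~A]{FL20}. Perhaps the slope drops back to $1$ at the Neumann point for every $k$.

\begin{conjecture}[positive parameter $\Longrightarrow$ slope one]
If $\Omega$ is a Jordan--Lipschitz domain and $\alpha>0$, then $\lambda_{k+1}(\Omega;\alpha/L)A<4\pi k+\alpha$ for all $k\geq 0$.
\end{conjecture}

Theorem~\ref{main} is false without a topological hypothesis, since certain annuli violate Weinstock's inequality (see \cite[\S2]{FL20}). The correct replacement for multiply connected domains is not known. At $\alpha=0$ that question is P\'olya's conjecture for domains with holes.

It would also be good to know the true size of $4\pi k+2\alpha-M_k(\alpha)$. We do not claim the exponent $1/3$ in Theorem~\ref{sharp} is optimal.

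\section{\bf Transport around the boundary}\label{transport}

Identify $\R^2$ with $\mathbb C$, and parametrize $\bd$ counterclockwise by arclength as $z(s)$, so that $z'=i\nu$. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$ and $P_n$ be the orthogonal projection onto $e_n$. Inner products are linear in the first variable. Define two weighted shifts acting on $\Psi=(\psi_0,\psi_1,\dots)$:
\[
T\Psi=(\sqrt2\,\psi_1,\psi_2,\psi_3,\dots),\qquad S\Psi=(\psi_1/\sqrt2,\psi_2,\psi_3,\dots).
\]
Then $[T,T^*]=2P_0-P_1$, which has trace $1$.

Given $\lambda\ge0$, put $\kappa=\sqrt\lambda/2$ and consider the symmetric operator
\[
\cD=-i\frac{d}{ds}+\kappa(\overline\nu T+\nu T^*)+aP_0
\]
on $\ell^2$-valued functions on $\bd$. Solving $\cD\Psi=0$ on $[0,L]$ defines a unitary operator $U:\Psi(0)\mapsto\Psi(L)$, called the \emph{monodromy}. For $t\in[0,1]$, write $\cD_t$ and $U_t$ for the same objects with $(\kappa,a)$ replaced by $(t\kappa,ta)$. Note $U_0=I$.

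The next computation is in the spirit of the Helton--Howe determinant formula \cite{HH73}.

\begin{lemma}[Determinant of the monodromy]\label{det}
The operator $U_t-I$ is trace class and depends continuously on $t$ in trace norm. Further, $\det U_t=e^{i\Theta(t)}$ where
\[
\Theta(t)=\frac{t^2\lambda A}{2}-t\int_\bd a\,ds .
\]
\end{lemma}

\begin{proof}
Translate so that $z(0)=z(L)=0$, and let $X(s)=t\kappa(\overline zT-zT^*)$, which is skew-adjoint. The fundamental solution $W(s)$ of $\cD_t\Psi=0$ satisfies $W'=(X'-itaP_0)W$. Thus $V=e^{-X}W$ has $V(0)=I$ and $V(L)=U_t$.

Let $g(r)=e^{-rX}X'e^{rX}$. Duhamel's formula says $(e^{-X})'e^X=-\int_0^1g(r)\,dr$, and integration by parts gives $g(1)-\int_0^1g\,dr=\int_0^1rg'(r)\,dr$. Hence $V'=KV$ with
\[
K=\int_0^1r\,e^{-rX}[X',X]e^{rX}\,dr-ita\,e^{-X}P_0e^X .
\]
Here
\[
[X',X]=2it^2\kappa^2\operatorname{Im}(\overline zz')\,[T,T^*].
\]
So $K$ is bounded in trace norm, and is continuous in $t$ in that norm, uniformly in $s$. The Picard series for $V-I$ therefore converges in trace norm, which proves the first claim.

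Finally, $\tr K=it^2\kappa^2\operatorname{Im}(\overline zz')-ita$ and $\int_0^L\operatorname{Im}(\overline zz')\,ds=2A$. Liouville's formula $\det V(L)=\exp\int_0^L\tr K\,ds$ gives the determinant.
\end{proof}

\section{\bf Trial functions}\label{trial}

Assume in this section and the next that $\bd$ is smooth. With $\partial$ and $\db$ denoting the Wirtinger derivatives, let
\[
\nabla_+=\partial+\kappa T^*,\qquad\nabla_-=\db-\kappa T,\qquad \cE[\Psi]=2\int_\Omega\big(|\nabla_+\Psi|^2+|\nabla_-\Psi|^2\big)\,dx .
\]
For smooth $\Psi$ one has on the boundary that
\begin{equation}\label{Dsplit}
\cD\Psi=\nu\nabla_+\Psi-\overline\nu\,\nabla_-\Psi+aP_0\Psi .
\end{equation}

Call $\Psi\in H^1(\Omega;\ell^2)$ a \emph{chain} if $\db\Psi=\kappa S\Psi$. Equivalently,
\begin{equation}\label{chains}
\Psi=e^{\kappa\overline zS}F\qquad\text{for some holomorphic $F\in H^1(\Omega;\ell^2)$.}
\end{equation}
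The trial functions will be the initial entries $u=\psi_0$ of chains. When $\lambda=0$ they are holomorphic.

\begin{lemma}[Energy identity]\label{energy}
If $\Psi$ is a chain and $u=\psi_0$ then
\begin{equation}\label{identity}
\int_\bd\langle\cD\Psi,\Psi\rangle\,ds=\cE[\Psi]-\lambda\int_\Omega|u|^2\,dx+\int_\bd a|u|^2\,ds\ \ge\ Q_\lambda[u],
\end{equation}
where the left side is the pairing of $H^{-1/2}$ with $H^{1/2}$. Moreover,
\begin{equation}\label{coercive}
\cE[\Psi]+\int_\bd|\Psi|^2\,ds\ge c\|\Psi\|_{H^1}^2
\end{equation}
for some $c=c(\Omega,\kappa)>0$.
\end{lemma}

\begin{proof}
We start with an identity of Bochner--Kodaira type. For any smooth $\Psi$, expanding the squares gives
\[
|\nabla_+\Psi|^2-|\nabla_-\Psi|^2=|\partial\Psi|^2-|\db\Psi|^2+2\kappa\operatorname{Re}\partial\langle T\Psi,\Psi\rangle+\kappa^2\langle[T,T^*]\Psi,\Psi\rangle .
\]
By Green's theorem,
\[
2\int_\Omega\big(|\partial\Psi|^2-|\db\Psi|^2\big)\,dx=\int_\bd\Big\langle-i\frac{d\Psi}{ds},\Psi\Big\rangle\,ds,\qquad 2\int_\Omega\partial h\,dx=\int_\bd\overline\nu h\,ds .
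\]
Therefore
\begin{align*}
\int_\bd\langle\cD\Psi,\Psi\rangle\,ds={}&2\int_\Omega\big(|\nabla_+\Psi|^2-|\nabla_-\Psi|^2+\kappa^2|\psi_1|^2\big)\,dx\\
&-\lambda\int_\Omega|\psi_0|^2\,dx+\int_\bd a|\psi_0|^2\,ds ,
\end{align*}
and this formula extends to $H^1(\Omega;\ell^2)$ by density.

For a chain,
\begin{equation}\label{minus}
\nabla_-\Psi=\kappa(S-T)\Psi=-\frac{\kappa}{\sqrt2}\,\psi_1e_0=-(\db u)e_0 .
\end{equation}
Thus $\kappa^2|\psi_1|^2=2|\nabla_-\Psi|^2$, which gives the equality in \eqref{identity}. The initial entries of $\nabla_+\Psi$ and $\nabla_-\Psi$ are $\partial u$ and $-\db u$. Discarding the other entries shows $\cE[\Psi]\ge\int_\Omega|\nabla u|^2\,dx$, which gives the inequality.

By the parallelogram law, the integrand of $\cE$ equals
\[
\big|\partial_{x_1}\Psi+\kappa(T^*-T)\Psi\big|^2+\big|\partial_{x_2}\Psi+i\kappa(T^*+T)\Psi\big|^2 .
\]
The zeroth order coefficients are skew-adjoint, and so this expression dominates $\big|\nabla|\Psi|\big|^2$. Friedrichs' inequality for the scalar function $|\Psi|$ now bounds $\|\Psi\|_{L^2}^2$ by a multiple of the left side of \eqref{coercive}. Since $T$ is bounded, the same holds for $\|\nabla\Psi\|_{L^2}^2$.
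\end{proof}

\section{\bf Spectral flow argument}\label{flow}

By Lemma~\ref{energy}, the task is to find many chains on which the boundary form of $\cD$ is negative.

We use standard properties of the spectral flow $\sfl$ along norm continuous paths of bounded self-adjoint Fredholm operators \cite{Ph96,DSW23}. Call an operator \emph{essentially positive} if it is a positive invertible operator plus a compact one, and write $n_-$ for its number of negative eigenvalues.
\begin{enumerate}
\item[(S1)] Spectral flow is additive under concatenation and direct sums, and is invariant under homotopy with fixed endpoints.
\item[(S2)] It vanishes on paths along which the kernel has constant dimension.
\item[(S3)] If each $B_t$ is essentially positive then $\sfl(B_t)=n_-(B_0)-n_-(B_1)$.
\item[(S4)] If $C\ge0$ then a Fredholm path $B+rC$, $r_0\le r\le r_1$, has nonnegative flow. If $C$ is also injective, the flow equals $\sum_{r_0<r\le r_1}\dim\ker(B+rC)$.
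\end{enumerate}
If $G_t$ is a path of invertible operators with $G_0=I$, then applying (S1) and (S2) to the homotopy $G_{rt}^*B_tG_{rt}$ shows
\begin{equation}\label{congruence}
\sfl(G_t^*B_tG_t)=\sfl(B_t).
\end{equation}

\begin{lemma}[Compression]\label{compress}
Let
\[
B_t=\begin{pmatrix}B_t^+&R_t\\R_t^*&B_t^-\end{pmatrix},\qquad0\le t\le1,
\]
be a path of self-adjoint Fredholm operators on a Hilbert space $\cK_+\oplus\cK_-$. Suppose each $B_t^+$ is essentially positive, that $R_0=0$, and that $B_0^+$ and $-B_0^-$ are positive and invertible. Then $n_-(B_1^+)\ge-\sfl(B_t)$.
\end{lemma}

\begin{proof}
Modulo compact operators, both $B_t$ and $B_t^+$ are invertible. Hence the Schur complement $B_t^--R_t^*(B_t^+)^{-1}R_t$ is a continuous path of invertible self-adjoint elements of the Calkin algebra. It is negative at $t=0$, and so is negative for all $t$. Writing $\Pi$ for the projection onto $\cK_-$, we deduce that $B_t-r\Pi$ is Fredholm for all $r\ge0$.

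Fix $r_1>\max_t\|B_t^-\|$. As $r$ runs from $0$ to $r_1$, the flow of $B_0-r\Pi$ is zero by (S2), and the flow of $B_1-r\Pi$ is nonpositive by (S4). Thus (S1) gives
\[
\sfl(B_t)\ge\sfl(B_t-r_1\Pi).
\]
Completing the square, by a triangular congruence that equals the identity at $t=0$, transforms $B_t-r_1\Pi$ into
\[
\big(B_t^++R_t(r_1-B_t^-)^{-1}R_t^*\big)\oplus(B_t^--r_1).
\]
The second summand is always invertible. The first is essentially positive, is positive at $t=0$, and is at least $B_1^+$ at $t=1$. By \eqref{congruence} and (S3), $\sfl(B_t-r_1\Pi)\ge-n_-(B_1^+)$.
\end{proof}

\begin{proposition}[Trial space]\label{space}
Let $\Omega$ be a smoothly bounded Jordan domain, $a\in L^\infty(\bd)$ be real, and $\lambda\ge0$. Then $Q_\lambda$ is negative definite on a subspace of $H^1(\Omega)$ of dimension at least
\[
\frac{\lambda A}{4\pi}-\frac1{2\pi}\int_\bd a\,ds+\frac{\|U-I\|}{2\pi}.
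\]
When $\lambda=0$, the subspace consists of holomorphic functions.
\end{proposition}

\begin{proof}
Take a conformal map $f:\D\to\Omega$, which extends to a diffeomorphism of the closures, and parametrize $\bd$ by $z=f(e^{i\theta})$. Split $\cK=H^{1/2}(\partial\D;\ell^2)$ into the span $\cK_+$ of the Fourier modes $n\ge0$ and the span $\cK_-$ of the modes $n<0$. Then $\cK_+$ consists precisely of the traces of holomorphic functions in $H^1(\Omega;\ell^2)$.

For $(t,\e)\in[0,1]\times(0,1)$, let $B_{t,\e}$ be the bounded self-adjoint operator on $\cK$ with quadratic form
\[
\int_\bd\langle\cD_t\Psi,\Psi\rangle\,ds+\e\int_0^{2\pi}|\Psi|^2\,d\theta .
\]
It depends continuously on $(t,\e)$ in norm.

\smallskip
\emph{Step 1. Fredholm property.} The form above is that of $-i\,d/d\theta+H_t(\theta)+\e$, where $H_t$ is bounded and self-adjoint. This differential operator is self-adjoint in $L^2(\partial\D;\ell^2)$ with domain $H^1$. By variation of constants, its kernel is isomorphic to $\ker(U_t-e^{2\pi i\e})$, and its range is the preimage of the range of $U_t-e^{2\pi i\e}$ under a bounded map.

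Now $U_t-e^{2\pi i\e}$ is Fredholm, because $U_t-I$ is compact and $0<\e<1$. Hence $0$ is not in the essential spectrum of the differential operator. Its form domain is $H^{1/2}$, by interpolation, and so the spectral theorem shows $B_{t,\e}$ is Fredholm, with
\begin{equation}\label{kernel}
\dim\ker B_{t,\e}=\dim\ker(U_t-e^{2\pi i\e}).
\end{equation}

\smallskip
\emph{Step 2. Computing the flow.} Let $\Arg_\e$ be the branch of the argument with values in $(2\pi\e-2\pi,2\pi\e]$. By Lemma~\ref{det},
\[
m(t,\e)=\frac1{2\pi}\big(\Theta(t)-\tr\Arg_\e U_t\big)
\]
is an integer, and $m(0,\e)=0$. We claim that along any path in $[0,1]\times(0,1)$, the flow of $B_{t,\e}$ equals the decrease in $m$.

On a segment with $t$ fixed and $\e$ increasing from $\e_0$ to $\e_1$, both quantities count the eigenvalues $e^{2\pi i\phi}$ of $U_t$ with $\e_0<\phi\le\e_1$, by (S4) and \eqref{kernel}. On a segment with $\e$ fixed along which $e^{2\pi i\e}$ is never an eigenvalue, the flow vanishes. Also $m$ is continuous there by Lemma~\ref{det}, and hence constant. Each $t$ has a neighborhood on which some such $\e$ can be used. Thus every path is homotopic to a staircase made of these two kinds of segment, and the claim follows. In particular, for fixed $\e$,
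\begin{equation}\label{flowvalue}
-\sfl(B_{t,\e})_{0\le t\le1}=m(1,\e).
\end{equation}

\smallskip
\emph{Step 3. Passing to chains.} Let $G_t$ be multiplication by $e^{t\kappa\overline zS}$ on $\cK$. This is a norm continuous path of invertible operators with $G_0=I$. By \eqref{chains}, $G_t\cK_+$ is the space of traces of chains with parameter $t\kappa$.

The path $G_t^*B_{t,\e}G_t$ satisfies the hypotheses of Lemma~\ref{compress}. Indeed, at $t=0$ its form is $2\pi\sum_n(n+\e)|\widehat\Psi(n)|^2$, which is positive definite on $\cK_+$ and negative definite on $\cK_-$. For each $t$, the compression to $\cK_+$ is essentially positive by Lemma~\ref{energy}: the part $\cE[\Psi]+\e\int|\Psi|^2\,d\theta$ is coercive, while the other two terms in \eqref{identity} are compact because they involve only $L^2$ norms of the scalar function $u$.

Lemma~\ref{compress}, with \eqref{congruence} and \eqref{flowvalue}, supplies a space of chains of dimension at least $m(1,\e)$ on which the form of $B_{1,\e}$ is negative definite. By \eqref{identity}, each nonzero chain in this space has $Q_\lambda[\psi_0]<0$. In particular the map $\Psi\mapsto\psi_0$ is injective there. Its image is a trial space of dimension at least $m(1,\e)$.

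\smallskip
\emph{Step 4. Letting $\e\to0$.} List the eigenvalues of $U$ other than $1$ as $e^{2\pi i\phi_j}$, with $0<\phi_j<1$. Then
\[
m(1,\e)=\frac{\Theta(1)}{2\pi}+\sum_{\phi_j>\e}(1-\phi_j)-\sum_{\phi_j\le\e}\phi_j .
\]
The last sum tends to $0$ with $\e$, since $U-I$ is trace class. The integers $m(1,\e)$ are at most $N(\lambda)$, and so for small $\e$ they equal their limit $\Theta(1)/2\pi+\sum_j(1-\phi_j)$. To finish, note $2\pi(1-\phi_j)\ge|e^{2\pi i\phi_j}-1|$.
\end{proof}

\section{\bf Proof of Theorem~\ref{count}}

\subsection*{Smooth domains}
For $\lambda>0$, Proposition~\ref{space} gives
\begin{equation}\label{remainder}
N(\lambda)\ge\frac{\lambda A}{4\pi}-\frac1{2\pi}\int_\bd a\,ds+\frac{\|U-I\|}{2\pi}.
\end{equation}

For $\lambda\le0$, let $w\geq0$ solve $-\Delta w=1$ with $w=0$ on $\bd$, and put $g=-\partial w/\partial\nu$, so that $\int_\bd g\,ds=A$. If $u$ is holomorphic then $|u|^2$ is subharmonic, and so
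\[
\int_\Omega|u|^2\,dx=\int_\bd g|u|^2\,ds-\int_\Omega w\,\Delta|u|^2\,dx\le\int_\bd g|u|^2\,ds .
\]
Hence $Q_\lambda[u]\le\int_\Omega|\nabla u|^2\,dx+\int_\bd(a-\lambda g)|u|^2\,ds$ for holomorphic $u$. Applying Proposition~\ref{space} with spectral parameter $0$ and coefficient $a-\lambda g$ proves \eqref{neg}.

\subsection*{Lipschitz domains}
Let $f:\D\to\Omega$ be conformal. A Lipschitz Jordan curve has the chord--arc property, and so $f'$ belongs to the Hardy space $H^p$ for some $p>1$ \cite[\S7.4]{P92}. This Hardy space embeds continuously in $L^{2p}(\D)$ by a theorem of Hardy and Littlewood \cite[Chapter~5]{D70}.

Let $f_r(\zeta)=f(r\zeta)$ for $r<1$. Give the smooth domain $f_r(\D)$ the Robin coefficient that takes the value $a(f(e^{i\theta}))$ at $f_r(e^{i\theta})$. At spectral parameter $\lambda'$, its form pulls back to
\[
\int_\D\big(|\nabla v|^2-\lambda'|v|^2|f_r'|^2\big)\,dx+\int_0^{2\pi}(a\circ f)|v|^2|f_r'|\,d\theta .
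\]
As $r\to1$, the weights converge in $L^p(\D)$ and $L^p(\partial\D)$. By the Sobolev and trace embeddings, these forms converge in norm on $H^1(\D)$ to the pullback of $Q_{\lambda'}$.

Take $\lambda'<\lambda$. The limiting form is a coercive form plus a compact one. It is strictly positive on those $v\ne0$ for which $v\circ f^{-1}$ is orthogonal to the first $N(\lambda)$ eigenfunctions. Hence it is coercive on that subspace, which has codimension at most $N(\lambda)$. The same is then true of the approximating forms for $r$ near $1$. So $f_r(\D)$ has at most $N(\lambda)$ eigenvalues below $\lambda'$.

Apply the smooth case to $f_r(\D)$, and let $r\to1$ and then $\lambda'\to\lambda$. The monodromies converge in norm, because the coefficients of the transport equation converge in $L^1(d\theta)$. Thus \eqref{neg} and \eqref{remainder} hold on $\Omega$.

\subsection*{Strict inequality}
To deduce \eqref{pos} from \eqref{remainder}, we must show $U\ne I$ when $\lambda>0$. Suppose $U=I$. Then every solution of $\cD\Psi=0$ is a periodic Lipschitz function of $s$. If $\psi_0\equiv0$, the successive rows of the equation force $\psi_1\equiv0$, $\psi_2\equiv0$, and so on. Thus the functions $h=\overline{\psi_0}$ fill an infinite dimensional space. We will show each $h$ is the trace of a solution of \eqref{robin}, which is impossible since eigenspaces have finite dimension.

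Let $\varphi(x)=\int_{S^1}e^{i\sqrt\lambda\,x\cdot\omega}\gamma(\omega)\,d\omega$ with $\gamma\in L^2(S^1)$, and put
\[
\Phi=\big(\varphi,\ \sqrt2\,\kappa^{-1}\db\varphi,\ \sqrt2\,\kappa^{-2}\db^2\varphi,\ \dots\big).
\]
Up to bounded factors, the entries are Fourier coefficients of $e^{i\sqrt\lambda\,x\cdot\omega}\gamma(\omega)$. Hence $\Phi$ is a smooth $\ell^2$-valued function on the plane, and clearly $\db\Phi=\kappa S\Phi$. From $\partial\db\varphi=-\kappa^2\varphi$ one finds $\nabla_+\Phi=(\partial\varphi)e_0$. With \eqref{Dsplit} and \eqref{minus} this gives
\[
\cD\Phi=\Big(\frac{\partial\varphi}{\partial\nu}+a\varphi\Big)e_0 .
\]
Pair with $\Psi$ and integrate by parts around $\bd$. We find that the compactly supported distribution
\[
J(\varphi)=\int_\bd h\Big(\frac{\partial\varphi}{\partial\nu}+a\varphi\Big)\,ds
\]
annihilates every such $\varphi$.

The Fourier transform of $J$ therefore vanishes on the circle $|\xi|^2=\lambda$, and hence on the nonsingular complex conic $\xi\cdot\xi=\lambda$. So $\widehat J/(\lambda-\xi\cdot\xi)$ is entire, which implies $J=(\Delta+\lambda)u$ for a compactly supported distribution $u$ \cite[Theorem~7.3.2]{H90}. Outside $\overline\Omega$ this distribution is real analytic. It vanishes there, since the exterior is connected.

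Choose $E\in H^1(\Omega)$ with trace $h$, and extend it by zero. For test functions $\varphi$ on the plane, Green's formula gives
\begin{equation}\label{weak}
\big((\Delta+\lambda)(u-E)\big)(\varphi)=\int_\Omega(\nabla E\cdot\nabla\varphi-\lambda E\varphi)\,dx+\int_\bd ah\varphi\,ds .
\end{equation}
The right side defines an element of $H^{-1}(\R^2)$, and so $u-E\in H^1(\R^2)$. Since $u-E$ vanishes outside $\Omega$, it belongs to $H^1_0(\Omega)$. Thus $u\in H^1(\Omega)$ has trace $h$, and \eqref{weak} rearranges to the weak form of \eqref{robin}. This is the desired contradiction. \qed

\section{\bf Proof of Theorem~\ref{main} and Corollaries~\ref{ends} and~\ref{loaded}}

Take $a=\alpha/L$ and $\lambda=\lambda_{k+1}(\Omega;\alpha/L)$, so that $N(\lambda)\le k$. By Theorem~\ref{count}, either
\[
0<\lambda A<2(2\pi k+\alpha)\qquad\text{or}\qquad\lambda A\le\min(0,2\pi k+\alpha).
\]
If $\alpha>-2\pi k$ then both alternatives imply $\lambda A<4\pi k+2\alpha$. If $\alpha\le-2\pi k$ then only the second can occur. This proves Theorem~\ref{main}.

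The case $\alpha=0$ says $\mu_kA<4\pi k$. The case $\alpha=-2\pi k$ says $\lambda_{k+1}(\Omega;-2\pi k/L)\le0$. Hence $\int_\Omega|\nabla u|^2\,dx\le(2\pi k/L)\int_\bd|u|^2\,ds$ on a space of dimension $k+1$, and so $\sigma_k\le2\pi k/L$. This proves Corollary~\ref{ends}.

For Corollary~\ref{loaded}, take $\lambda=\tau_k$ and $a=-\tau_k\rho$. The minimax principle for $\tau_k$ shows $N(\lambda)\le k$, and now \eqref{pos} is the claimed inequality. \qed

\section{\bf Proof of Theorem~\ref{sharp}}

The upper bounds are in Theorem~\ref{main}. For the lower bounds we use degeneration to a disjoint union, as in \cite{GP10,GL21}, together with boundary corrugation, as in Bucur and Nahon \cite{BN21}.

\begin{lemma}[Boundary perturbation]\label{perturb}
Let $\Omega$ and $\Omega_n$ be Jordan--Lipschitz domains. Suppose $F_n:\overline\Omega\to\overline{\Omega_n}$ are uniformly bi-Lipschitz homeomorphisms that fix each compact subset of $\Omega$ pointwise for large $n$. Suppose their arclength Jacobians on $\bd$ converge almost everywhere to a constant $w$. If $a_n\to a$, then
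\[
A(\Omega_n)\to A(\Omega),\qquad L(\Omega_n)\to wL(\Omega),\qquad\liminf_{n\to\infty}\lambda_j(\Omega_n;a_n)\ge\lambda_j(\Omega;wa).
\]
\end{lemma}

\begin{proof}
The first two limits follow by dominated convergence. For the third, pass to a subsequence attaining the lower limit, which we may assume is not $+\infty$. Pull back the first $j$ orthonormal eigenfunctions to $\Omega$. They are bounded in $H^1(\Omega)$ by the trace inequality. After passing to a further subsequence, they converge weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ and $L^2(\bd)$.

The limits are orthonormal. For each linear combination, the boundary term converges to the one with parameter $wa$. The Dirichlet integral is lower semicontinuous, as one sees by restricting to compact subsets. The minimax principle completes the proof.
\end{proof}

\begin{lemma}[Disjoint unions]\label{union}
Fix $a<0$. Consider a finite collection of disks and rectangles $\Omega_i$, with Robin parameters $w_ia$, where $w_i\ge1$ for disks and $w_i=1$ for rectangles. Let $\Lambda$ be the $(k+1)$-st eigenvalue of their disjoint union, and let $\alpha=\sum_iw_iaL(\Omega_i)$. Then
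\[
M_k(\alpha)\ge\Lambda\sum_iA(\Omega_i).
\]
\end{lemma}

\begin{proof}
We first prove the conclusion when all the $\Omega_i$ are Jordan polygons and all $w_i=1$. Rotate each polygon so that it has a unique leftmost and a unique rightmost vertex. Cut off those two tips along vertical segments of length $\delta$. Lemma~\ref{perturb} applies as $\delta\to0$, with $w=1$. The maps are obtained near each tip by rescaling a fixed bi-Lipschitz map from a sector onto a truncated sector, chosen to be the identity outside a bounded set.

Translate the truncated polygons so that consecutive cuts coincide, and join them along the cuts to form one Jordan polygon $P_\delta$. Then $a_\delta=\alpha/L(P_\delta)$ tends to $a$. Since $a_\delta<0$, the Robin form on $P_\delta$ is at least the sum of the Robin forms on the pieces. Hence $\lambda_{k+1}(P_\delta;a_\delta)$ is at least the corresponding eigenvalue of their disjoint union. Let $\delta\to0$.

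Next, approximate the unit disk with weight $w\ge1$ by the polygon with vertices $r_le^{i\pi l/n}$, $1\le l\le2n$, where $r_l=1$ for even $l$ and $r_l=1+\pi\sqrt{w^2-1}/n$ for odd $l$. Map the disk onto this polygon by stretching the annulus $1-1/n<|z|<1$ linearly along rays. These maps are uniformly bi-Lipschitz for large $n$, and their arclength Jacobians tend to $w$. Replace each disk in the collection by a scaled copy of such a polygon, and apply the first part with common parameter equal to $\alpha$ divided by the total perimeter. That parameter tends to $a$ as $n\to\infty$, and Lemma~\ref{perturb} finishes the proof.
\end{proof}

Recall from \cite[\S5]{FL20} that $\lambda_2(\D;-1)=0$. For $0<\delta\le1$ one has $\lambda_2(\D;-1+\delta)=x^2$, where $x$ is the first positive root of $xJ_1'(x)/J_1(x)=1-\delta$. Because $xJ_1'(x)/J_1(x)=1-x^2/4+O(x^4)$, it follows that
\begin{equation}\label{disk}
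\lambda_2(\D;-1+\delta)=4\delta+O(\delta^2).
\end{equation}
Write $\beta=2\pi k+\alpha$.

\subsection*{Case (i). $\beta\le0$}
If $\beta=0$ and $k=0$ there is nothing to prove. If $\beta=0$ and $k\ge1$, apply Lemma~\ref{union} to $k$ unit disks with parameter $-1$, obtaining $M_k(\alpha)\ge0$.

If $\beta<0$, take a rectangle $P$ with parameter $a=\beta/L(P)$, together with $k$ disks of radius $R<1/|a|$ and parameter $-1/R$. Each disk has just one negative eigenvalue, and $\lambda_1(P;a)<0$. Hence $\Lambda\ge\lambda_1(P;a)$. Letting $R\to0$ in Lemma~\ref{union} gives
\[
M_k(\alpha)\ge\lambda_1\big(P;\beta/L(P)\big)A(P).
\]
The right side tends to $\beta$ as the rectangle degenerates to a segment \cite[Theorem~A]{FL20}.

\subsection*{Case (ii). $0<\beta\le k^{2/3}$}
Apply Lemma~\ref{union} to $k$ unit disks with parameter $-1+\beta/2\pi k$. By \eqref{disk},
\[
M_k(\alpha)\ge\pi k\,\lambda_2(\D;-1+\beta/2\pi k)\ge2\beta(1-C\beta/k)\ge2\beta(1-Ck^{-1/3}).
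\]

\subsection*{Case (iii). $k^{2/3}<\beta\le2\pi k$}
Let $j=\lfloor|\alpha|/2\pi\rfloor$ and $l=k-j$, so that $\beta/2\pi\le l\le\beta/2\pi+1$. Let $P$ be the unit square and
\[
\alpha_0=\alpha+j(2\pi-1/k)\in[-2\pi-1,0].
\]
We claim
\begin{equation}\label{square}
M_k(\alpha)\ge\lambda_{l+1}(P;\alpha_0/4).
\end{equation}
This is immediate if $j=0$. If $j\ge1$ then $\alpha_0<0$. Apply Lemma~\ref{union} to $P$ with parameter $\alpha_0/4$, together with $j$ disks of small radius $R$ and parameter $-(1-1/2\pi k)/R$. The second eigenvalue of each disk is a positive multiple of $R^{-2}$. Hence $\Lambda\ge\lambda_{l+1}(P;\alpha_0/4)$ for small $R$, and \eqref{square} follows as $R\to0$.

For parameters in a bounded range, the Robin eigenvalues of the unit interval differ from the Neumann eigenvalues $\pi^2n^2$ by a bounded amount. Separating variables and counting lattice points gives $\lambda_{l+1}(P;\alpha_0/4)\ge4\pi l-C\sqrt l$. After enlarging $C$, we conclude
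\[
M_k(\alpha)\ge2\beta-C\sqrt\beta\ge2\beta(1-Ck^{-1/3}).
\]
Since $2\beta=4\pi k+2\alpha$, the theorem is proved. \qed

\end{document}
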